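\documentclass{article}
\usepackage[a4paper, total={6.2in, 9.6in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0em}{ }
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
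\DeclareMathOperator{\SL}{SL}

\title{Vanishing and non-vanishing on regular Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dominant line bundles have no higher cohomology on regular semisimple Hessenberg varieties of type $A$, nor on regular semisimple Lusztig varieties of any type. We show that this fails for Hessenberg varieties in general, by an explicit example in type $E_8$. On the other hand, we prove that the Borel--Weil theorem holds on every regular Hessenberg variety, in every type, as soon as $\lambda-6\rho$ is dominant. The proof rests on a bound for the index in Bott's theorem. In type $A$ this bound is sharp, which gives a negative answer to a question of Ghosh and Saha.
\end{abstract}

\section{Introduction}

This paper is about the cohomology of line bundles on regular Hessenberg varieties. These subvarieties of the flag variety include the Peterson variety and the toric variety of the Weyl chambers. In type $A$ the semisimple ones behave like Schubert varieties, in that dominant line bundles on them have no higher cohomology. We show that this is not true in all Lie types. We also show that it becomes true in all types once the weight is at a fixed distance from the walls, independent of the group and of the variety.

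\subsection{The example.}\label{example}
We begin with the variety on which vanishing fails. Let $\frg$ be of type $E_8$, with simple roots numbered as in \cite{Bou}. Thus $\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_8$ form a chain and $\alpha_2$ is joined to $\alpha_4$. Deleting $\alpha_5$ leaves a diagram of type $A_4\times A_3$, whose simple roots we write as
\begin{align*}
(\alpha_1,\alpha_3,\alpha_4,\alpha_2)&=(\epsilon_1-\epsilon_2,\ \epsilon_2-\epsilon_3,\ \epsilon_3-\epsilon_4,\ \epsilon_4-\epsilon_5),\\
(\alpha_8,\alpha_7,\alpha_6)&=(\delta_1-\delta_2,\ \delta_2-\delta_3,\ \delta_3-\delta_4).
\end{align*}
There are $40$ roots in which $\alpha_5$ has coefficient $1$, namely
\begin{equation}\label{beta}
\beta_{ij,k}:=\alpha_5+(\epsilon_i+\epsilon_j-\epsilon_4-\epsilon_5)+(\delta_k-\delta_4),\qquad 1\leq i<j\leq 5,\quad 1\leq k\leq 4.
\end{equation}
Let $J$ consist of the following ten of them:
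\begin{equation}\label{J}
\beta_{12,1},\ \beta_{13,1},\ \beta_{14,1},\ \beta_{23,1},\ \beta_{24,1},\qquad
\beta_{12,2},\ \beta_{13,2},\ \beta_{14,2},\qquad \beta_{12,3},\qquad \beta_{12,4}.
\end{equation}
Let $\Theta_\star$ be the set of positive roots outside $J$ in which $\alpha_5$ has coefficient $0$ or $1$. It has $16+30=46$ elements, and it defines the Hessenberg space
\[H_\star:=\frb\oplus\bigoplus_{\alpha\in\Theta_\star}\frg_{-\alpha},\]
where $\frb$ is the Borel subalgebra containing the positive root spaces.

We will see that the corresponding regular semisimple Hessenberg variety is a $\bbP^1$-bundle over a variety fibred in surfaces with trivial canonical bundle. These surfaces force the line bundle of weight $2\varpi_6$ to have non-zero $H^2$.

\subsection{The vanishing problem.}
Let $G$ be a simply connected complex simple group, with Borel subgroup $B$ and maximal torus $T\subset B$. We write $\Delta\subset\Phi^+\subset\Phi$ for the simple roots, the roots of $\frb$ and all roots. We write $\varpi_i$ for the fundamental weights and $\rho$ for their sum. For $I\subset\Phi^+$ put $\Sigma_I:=\sum_{\alpha\in I}\alpha$. A weight $\lambda$ gives a line bundle $L_\lambda:=G\times_B\bbC_{-\lambda}$ on $G/B$, which is globally generated when $\lambda$ is dominant.

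A \emph{Hessenberg space} is a $B$-stable subspace $H\subset\frg$ containing $\frb$. It has the form $H=\frb\oplus\bigoplus_{\alpha\in\Theta}\frg_{-\alpha}$ with $\Theta\subset\Phi^+$, and we always assume that $\Delta\subset\Theta$. For a regular element $x\in\frg$, the \emph{regular Hessenberg variety} is
\[X(x,H):=\{gB\in G/B : \Ad(g^{-1})x\in H\}.\]

Abe, Fujita and Zeng \cite{AFZ1} proved in all types that its structure sheaf has no higher cohomology. In type $A$, for $x$ regular semisimple, they treated line bundles on the weak Fano Hessenberg varieties \cite{AFZ2}. Brosnan, Hong and Lee \cite{BHL} then proved that nef line bundles have no higher cohomology on regular semisimple \emph{Lusztig} varieties of any type. These are the analogues of Hessenberg varieties with $G$ in place of $\frg$. In type $A$ every regular semisimple Hessenberg variety is a Lusztig variety, so their theorem covers all dominant weights there. These results leave the following question open.

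\begin{question}\label{Q}
Is $H^i(X(x,H),L_\lambda)=0$ for all $i>0$ and all dominant $\lambda$, in every Lie type?
\end{question}

Our main result is that the answer is no.

\begin{theorem}\label{main}
Let $G$ be of type $E_8$. For every regular $x\in\frg$ and all integers $a\geq 0$ and $b\geq 2$ we have
\[H^2\big(X(x,H_\star),L_{a\varpi_5+b\varpi_6}\big)\neq 0.\]
\end{theorem}

The failure is not confined to small weights: for $x$ regular semisimple, the dimension of $H^2$ at the weight $m(\varpi_5+\varpi_6)$ grows at least like $m^{43}$. The same variety is not of Fano type and is not isomorphic to any regular semisimple Lusztig variety (Corollary~\ref{notFano}).

\subsection{Away from the walls.}
The weights in Theorem~\ref{main} lie on walls of the dominant chamber. The next theorem shows that a bounded step away from the walls is always enough.

\begin{theorem}[Borel--Weil theorem]\label{BW}
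Let $X$ be a regular Hessenberg variety of any type, and suppose that $\lambda-6\rho$ is dominant. Then $H^i(X,L_\lambda)=0$ for all $i>0$, and the restriction map
\[H^0(G/B,L_\lambda)\longrightarrow H^0(X,L_\lambda)\]
is surjective. In type $A$ it is enough that $\lambda-2\rho$ be dominant.
\end{theorem}

In particular, the theorem applies to the sixth and all higher powers of any ample line bundle on $G/B$. In type $A$ and for $x$ regular semisimple, both conclusions are known for all regular dominant $\lambda$ \cite{BHL}.

The proof is a statement about root systems. A weight $\mu$ is \emph{singular} if $\langle\mu+\rho,\beta^\vee\rangle=0$ for some root $\beta$. Otherwise its \emph{index} is
\[\ind(\mu):=\#\{\beta\in\Phi^+ : \langle\mu+\rho,\beta^\vee\rangle<0\}.\]
What we need is that $\ind(\lambda-\Sigma_I)<|I|$ for non-empty $I$. Ghosh and Saha \cite{GS} used an estimate of this kind for a special family of Hessenberg varieties of type $A$. They ask in \cite[\S4.4]{GS} whether, in type $A$, it holds whenever $\lambda$ is regular dominant, $I$ is a non-empty set of non-simple positive roots and $\lambda-\Sigma_I$ is non-singular. It does not, and we determine the best constant.

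\begin{theorem}\label{typeA}
Let $\Phi$ be of type $A$, let $\lambda$ be regular dominant and let $\emptyset\neq I\subset\Phi^+$. If $\lambda-\Sigma_I$ is non-singular, then
\[\ind(\lambda-\Sigma_I)<\tfrac43\,|I|.\]
No smaller constant works in all ranks, even if $I$ contains no simple root. For $\SL_{145}$ there is an example with $189$ non-simple roots and index $190$.
\end{theorem}

\begin{remark}
We do not claim that the constant $6$ is optimal. Theorem~\ref{main} shows that it cannot be replaced by $0$, and our results do not decide whether it can be replaced by $1$. By Theorem~\ref{typeA}, that could not be proved through the inequality $\ind(\lambda-\Sigma_I)<|I|$.
\end{remark}

\subsection{Structure of the paper.}
Section~\ref{prelim} recalls how Hessenberg varieties arise as zero schemes and computes their canonical bundles. In Section~\ref{E8} we prove Theorem~\ref{main} by studying a projection between two partial flag varieties. In Section~\ref{index} we bound the index using a chain of orthogonal roots, and deduce Theorem~\ref{BW}. Section~\ref{last} constructs the examples of Theorem~\ref{typeA}.

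\section{Hessenberg varieties as zero schemes}\label{prelim}

In this section we collect the known facts that we use. We refer to \cite{AFZ1} for more details.

\subsection{The defining section.}
Let $H$ be a Hessenberg space with set of roots $\Theta$. The vector bundle $\calE:=G\times_B(\frg/H)$ has a filtration whose quotients are the $L_\alpha$ with $\alpha\in\Phi^+\setminus\Theta$. An element $x\in\frg$ defines a section $gB\mapsto[g,\Ad(g^{-1})x+H]$ of $\calE$, and $X(x,H)$ is its zero set.

\begin{prop}\label{facts}
Let $x\in\frg$ be regular.
\begin{enumerate}
\item The zero scheme of this section is reduced and irreducible of dimension $|\Theta|$ \textup{(\cite{Pre}, \cite[\S\S2--3]{AFZ1})}.
\item These schemes are the fibres of a flat projective family over the set of regular elements of $\frg$ \textup{(\cite[Theorem 1.2 and the paragraph before it]{AFZ1})}.
\item If $x$ is semisimple, then $X(x,H)$ is smooth \textup{(\cite{DPS})}.
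\end{enumerate}
\end{prop}

\subsection{Partial flag varieties.}\label{partial}
Let $K\supset B$ be a parabolic subgroup, and let $\Phi_K^+$ be the set of positive roots of its Levi factor. If a weight $\lambda$ is orthogonal to $\Phi_K^+$, then $L_\lambda$ is pulled back from a line bundle on $G/K$, which we also denote by $L_\lambda$.

\begin{definition}
If $H$ is stable under $K$, we let $X_K(x,H)\subset G/K$ be the zero scheme of the section of $G\times_K(\frg/H)$ defined by $x$.
\end{definition}

The preimage of $X_K(x,H)$ in $G/B$ is $X(x,H)$, so $X(x,H)\to X_K(x,H)$ is a bundle with fibre $K/B$. Suppose that $x$ is regular semisimple. Then Proposition~\ref{facts} shows that $X_K(x,H)$ is smooth and irreducible of dimension $|\Theta|-|\Phi_K^+|$, which is the expected dimension. The canonical bundle of $G/K$ has weight $\Sigma_{\Phi_K^+}-2\rho$, and the determinant of $G\times_K(\frg/H)$ has weight $2\rho-\Sigma_\Theta$. By adjunction,
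\begin{equation}\label{canonical}
\omega_{X_K(x,H)}\cong L_{\Sigma_{\Phi_K^+}-\Sigma_\Theta}.
\end{equation}

\section{The counterexample in type $E_8$}\label{E8}

The goal of this section is to prove Theorem~\ref{main}. We keep the notation of Section~\ref{example}. We construct a surjective map $\pi$ of relative dimension $2$ whose relative canonical bundle comes from the base, and then apply Serre duality.

\subsection{The projection.}
Grade $\frg=\bigoplus_j\frg_j$ by the coefficient of $\alpha_5$. The semisimple part of $\frg_0$ is $\mathfrak{sl}(E)\times\mathfrak{sl}(F)$, where $E$ has a basis $e_1,\dots,e_5$ and $F$ has a basis $f_1,\dots,f_4$. We choose the bases so that the Borel subalgebra of $\frg_0$ preserves the subspaces $E_i:=\langle e_1,\dots,e_i\rangle$ and $F_k:=\langle f_1,\dots,f_k\rangle$.

The $\frg_0$-module $\frg_1$ is irreducible with lowest weight $\alpha_5$. This root pairs to $-1$ with $\alpha_4^\vee$ and $\alpha_6^\vee$, and to $0$ with the other simple coroots of $\frg_0$. Hence
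\[\frg_1\cong\Lambda^2E\otimes F,\]
and $(e_i\wedge e_j)\otimes f_k$ is a root vector for $\beta_{ij,k}$. The root spaces of the roots in $J$ span
\begin{equation}\label{U}
U:=(E_2\wedge E_4)\otimes F_1+(E_1\wedge E_4)\otimes F_2+\Lambda^2E_2\otimes F.
\end{equation}
The Killing form identifies $\frg_{-1}$ with $\frg_1^*$. If $U^\perp\subset\frg_{-1}$ is the annihilator of $U$, then
\[H_\star=\frg_{\geq0}\oplus U^\perp\ \subset\ H^+:=\frg_{\geq-1}.\]

Let $R\subset Q$ be the standard parabolic subgroups whose Levi factors have simple roots $\{\alpha_4\}$ and $\Delta\setminus\{\alpha_5,\alpha_6\}$ respectively. The Levi factor of $Q$ has type $A_4\times A_2$, and
\begin{equation}\label{QR}
Q/R=\{E_1'\subset E_2'\subset E_4'\subset E\}\times\{F_1'\subset F_2'\subset F_3\},
\end{equation}
where subscripts indicate dimensions.

The space $H^+$ is $Q$-stable. The space $H_\star$ is $R$-stable, because \eqref{U} does not involve $E_3$ and $\frg_{\geq1}$ acts trivially on $H^+/\frg_{\geq0}$. Since $\alpha_5=\beta_{45,4}\notin J$, both are Hessenberg spaces whose sets of roots contain $\Delta$. These sets are $\Theta_\star\sqcup J$ and $\Theta_\star$.

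Fix a regular semisimple $s\in\frg$ and put
\[Y:=X_R(s,H_\star),\qquad Z:=X_Q(s,H^+).\]
By Section~\ref{partial} these are smooth irreducible projective varieties, with
\[\dim Y=46-1=45,\qquad \dim Z=56-13=43.\]
The projection $G/R\to G/Q$ restricts to a morphism $\pi\colon Y\to Z$.

\begin{remark}
The fibres of $\pi$ consist of flags in a Levi subgroup satisfying linear conditions in a prehomogeneous vector space. They are close relatives of the varieties that De Concini, Lusztig and Procesi \cite{DLP} used to study Springer fibres.
\end{remark}

\begin{lemma}\label{surj}
The map $\pi$ is surjective.
\end{lemma}

\begin{proof}
Let $gQ\in Z$, and let $y\in\frg_{-1}=\frg_1^*$ be the component of $\Ad(g^{-1})s$ in degree $-1$. For $l$ in the Levi factor of $Q$, we have $glR\in Y$ if and only if $y$ vanishes on $\Ad(l)U$.

View $y$ as a linear map $f\mapsto y_f$ from $F$ to the space of alternating forms on $E$. By \eqref{U} and \eqref{QR}, we must find flags such that
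\begin{enumerate}
\item $y_f(E_2',E_2')=0$ for all $f\in F$;
\item $y_f(E_2',E_4')=0$ for all $f\in F_1'$;
\item $y_f(E_1',E_4')=0$ for all $f\in F_2'$.
\end{enumerate}

Condition 1 consists of four linear equations in the Pl\"ucker coordinates of $E_2'$. The Grassmannian of planes in $E$ has dimension $6$, so there is a solution $E_2'$.

Each $y_f$ now induces a pairing $E_2'\times E/E_2'\to\bbC$, that is, a $2\times3$ matrix. The matrices of rank at most $1$ form a closed cone of codimension $2$. Since $\dim F_3=3$, there is a non-zero $f'\in F_3$ whose matrix has rank at most $1$. Its kernel in $E/E_2'$ has dimension at least $2$. Choose a plane $E_4'/E_2'$ in this kernel and put $F_1':=\bbC f'$. Then condition 2 holds.

Finally, each class in $F_3/F_1'$ induces a pairing $E_2'\times E_4'/E_2'\to\bbC$, that is, a $2\times2$ matrix. The determinant is a quadratic form on the plane $F_3/F_1'$, so it vanishes on some line $F_2'/F_1'$. Let $E_1'\subset E_2'$ be a line in the kernel of the corresponding pairing. Then condition 3 holds.
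\end{proof}

\subsection{The relative canonical bundle.}
The set $J$ was chosen to make the following lemma true.

\begin{lemma}\label{relcan}
We have $\omega_Y\otimes\pi^*\omega_Z^{-1}\cong\pi^*L_\tau$, where $\tau:=2\varpi_6-\varpi_5$.
\end{lemma}

\begin{proof}
By \eqref{canonical}, the left-hand side is the line bundle of weight
\[(\alpha_4-\Sigma_{\Theta_\star})-(\Sigma_{\Phi_Q^+}-\Sigma_{\Theta_\star}-\Sigma_J)=\Sigma_J+\alpha_4-\Sigma_{\Phi_Q^+}.\]
In the list \eqref{J}, the indices $1,\dots,5$ occur among $i,j$ with multiplicities $8,6,3,3,0$. The indices $1,\dots,4$ occur as $k$ with multiplicities $5,3,1,1$. So \eqref{beta} gives
\[\Sigma_J=10\alpha_5+(8\epsilon_1+6\epsilon_2+3\epsilon_3-7\epsilon_4-10\epsilon_5)+(5\delta_1+3\delta_2+\delta_3-9\delta_4).\]
In terms of the simple roots we obtain the following coefficients.
\[
\begin{array}{c|cccccccc}
 &\alpha_1&\alpha_2&\alpha_3&\alpha_4&\alpha_5&\alpha_6&\alpha_7&\alpha_8\\ \hline
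\Sigma_J&8&10&14&17&10&9&8&5\\
\Sigma_{\Phi_Q^+}&4&4&6&6&0&0&2&2\\
\Sigma_J+\alpha_4-\Sigma_{\Phi_Q^+}&4&6&8&12&10&9&6&3
\end{array}
\]
The last row pairs with $\alpha_5^\vee$ to $20-12-9=-1$, and with $\alpha_6^\vee$ to $18-10-6=2$. It pairs to $0$ with the other six simple coroots. Hence it equals $\tau$, which is orthogonal to $\Phi_Q^+$.
\end{proof}

In particular, a general fibre of $\pi$ is a smooth surface with trivial canonical bundle.

\subsection{Non-vanishing.}
The next lemma is standard (compare \cite{Wel,Kol}). We include the short proof.

\begin{lemma}\label{top}
Let $\pi\colon Y\to Z$ be a surjective morphism of smooth irreducible complex projective varieties, and let $d=\dim Y-\dim Z$. For every line bundle $M$ on $Z$ we have
\[\dim H^d\big(Y,\omega_Y\otimes\pi^*(\omega_Z^{-1}\otimes M)\big)\geq\dim H^0(Z,M).\]
\end{lemma}

\begin{proof}
Let $n=\dim Z$ and $M'=\omega_Z\otimes M^{-1}$. By Serre duality on $Y$ and on $Z$, it is enough to show that
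\[\pi^*\colon H^n(Z,M')\to H^n(Y,\pi^*M')\]
is injective.

Let $\xi\in H^n(Z,M')$ be non-zero. By Serre duality there is a section $u\in H^0(Z,M)$ such that $u\xi\neq0$ in $H^n(Z,\omega_Z)$. This space is one-dimensional, so $u\xi$ is a non-zero multiple of $a_Z^n$, where $a_Z\in H^1(Z,\Omega^1_Z)$ is an ample class.

The composite $\pi^*M'\xrightarrow{\,u\,}\pi^*\omega_Z\to\Omega_Y^n$ therefore sends $\pi^*\xi$ to a non-zero multiple of $(\pi^*a_Z)^n\in H^n(Y,\Omega^n_Y)$. This class is non-zero: as $\pi$ is surjective, $(\pi^*a_Z)^n\cdot a_Y^d>0$ for an ample class $a_Y$ on $Y$. Hence $\pi^*\xi\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda=a\varpi_5+b\varpi_6$. It is orthogonal to $\Phi_Q^+$, so $L_\lambda$ is pulled back from $G/Q$. The map $X(s,H_\star)\to Y$ is a $\bbP^1$-bundle, so $L_\lambda$ has the same cohomology on $X(s,H_\star)$ and on $Y$.

By Lemma~\ref{surj} we may apply Lemma~\ref{top} with $d=2$ and $M=L_{\lambda-\tau}$. Together with Lemma~\ref{relcan} this gives
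\begin{equation}\label{lower}
\dim H^2\big(X(s,H_\star),L_\lambda\big)\ \geq\ \dim H^0\big(Z,L_{(a+1)\varpi_5+(b-2)\varpi_6}\big).
\end{equation}
For $a\geq0$ and $b\geq2$ the weight on the right is dominant. Its line bundle is globally generated, so the right-hand side is positive. This proves the theorem for every regular semisimple element.

By Proposition~\ref{facts} and upper semicontinuity, the condition $H^2(X(x,H_\star),L_\lambda)\neq0$ is closed in the set of regular $x$. It holds on the dense subset of regular semisimple elements, so it holds for all regular $x$.
\end{proof}

Recall that a normal projective variety $X$ is \emph{of Fano type} if there is a klt pair $(X,D)$ with $-(K_X+D)$ ample.

\begin{cor}\label{notFano}
Let $s$ be regular semisimple and let $X=X(s,H_\star)$.
\begin{enumerate}
\item There is a constant $C>0$ such that $\dim H^2(X,L_{m(\varpi_5+\varpi_6)})\geq Cm^{43}$ for all large $m$.
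\item The variety $X$ is not of Fano type.
\item The variety $X$ is not isomorphic to a regular semisimple Lusztig variety of any complex reductive group.
\end{enumerate}
\end{cor}

\begin{proof}
The first part follows from \eqref{lower}, since $L_{\varpi_5+\varpi_6}$ is ample on $Z$ and $\dim Z=43$.

Nef line bundles have no higher cohomology on varieties of Fano type, by Kawamata--Viehweg vanishing \cite[Theorem 1-2-5]{KMM}. The same holds on regular semisimple Lusztig varieties \cite[\S1]{BHL}. The bundle $L_{2\varpi_6}$ is nef on $X$ and has $H^2\neq 0$, which gives the other two parts.
\end{proof}

\section{The index inequality}\label{index}

In this section $\Phi$ is any irreducible reduced root system. We put $\kappa:=2$ if $\Phi$ is of type $A$, and $\kappa:=4$ otherwise. Our aim is to prove the following bound and to deduce Theorem~\ref{BW} from it.

\begin{theorem}\label{ineq}
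Let $c\geq0$ be an integer and let $\lambda$ be a weight such that $\lambda-c\rho$ is dominant. Let $\emptyset\neq I\subset\Phi^+$ and suppose that $\lambda-\Sigma_I$ is non-singular. Then
\[\ind(\lambda-\Sigma_I)<\frac{2\kappa}{c+2}\,|I|.\]
\end{theorem}

The proof adapts Kostant's cascade of orthogonal roots \cite{Kos} to an arbitrary inversion set. In type $A$ the resulting estimate is in the spirit of the Diaconis--Graham inequality \cite{DG}, which bounds the number of inversions of a permutation by its total displacement.

\subsection{A cascade in an inversion set.}
Fix an element $w$ of the Weyl group and let $N:=\Phi^+\setminus w\Phi^+$. For $\beta\in N$ define the positive integers
\[h(\beta):=\langle\rho,\beta^\vee\rangle,\qquad h'(\beta):=-\langle w\rho,\beta^\vee\rangle.\]

\begin{lemma}\label{cascade}
There are pairwise orthogonal roots $\beta_1,\dots,\beta_r\in N$ such that
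\[|N|+r\leq\sum_{j=1}^r\Big(h(\beta_j)+\min\{h(\beta_j),h'(\beta_j)\}\Big).\]
\end{lemma}

\begin{proof}
Suppose that $\beta_1,\dots,\beta_{j-1}$ have been chosen. Let $\Phi_j$ be the root system consisting of the roots orthogonal to all of them, and put $N_j:=N\cap\Phi_j$. If $N_j$ is empty we stop. Otherwise we choose $\beta_j\in N_j$ with $h(\beta_j)$ maximal.

Let $D_j$ be the set of roots in $N_j$ that are not orthogonal to $\beta_j$. The sets $D_j$ partition $N$. Writing $h_j=h(\beta_j)$ and $h'_j=h'(\beta_j)$, it is therefore enough to prove the two inequalities
\begin{equation}\label{two}
|D_j|+1\leq h_j+h_j'\qquad\text{and}\qquad |D_j|+1\leq 2h_j.
\end{equation}

We first claim that $\langle\beta,\beta_j^\vee\rangle\geq1$ for all $\beta\in D_j$. If not, then $\beta^\vee+\beta_j^\vee$ is a coroot. It is positive on $\rho$, negative on $w\rho$ and orthogonal to $\beta_1,\dots,\beta_{j-1}$. So it is the coroot of an element of $N_j$ on which $h$ exceeds $h_j$, a contradiction.

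\medskip\noindent\emph{The first inequality.}
Let $\rho_j$ and $\rho_j'$ be the half-sums of the positive systems $\Phi_j\cap\Phi^+$ and $\Phi_j\cap w\Phi^+$ of $\Phi_j$. Then $\rho_j-\rho_j'=\Sigma_{N_j}$. The claim, together with $\langle\beta_j,\beta_j^\vee\rangle=2$, gives
\[|D_j|+1\leq\langle\rho_j,\beta_j^\vee\rangle-\langle\rho_j',\beta_j^\vee\rangle.\]
The coroot $\beta_j^\vee$ is a sum of $\langle\rho_j,\beta_j^\vee\rangle$ simple coroots of $\Phi_j\cap\Phi^+$, and $\rho$ is at least $1$ on each of them. Hence $\langle\rho_j,\beta_j^\vee\rangle\leq h_j$. The same argument applied to $-\beta_j\in\Phi_j\cap w\Phi^+$ gives $-\langle\rho_j',\beta_j^\vee\rangle\leq h_j'$.

\medskip\noindent\emph{The second inequality.}
Let $\sigma$ be the reflection in $\beta_j$, and let $S:=\{\alpha\in\Phi^+:\sigma\alpha\notin\Phi^+\}$. For $\beta\in D_j$, the claim and the maximality of $h_j$ give
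\[\langle\rho,\sigma\beta^\vee\rangle=h(\beta)-\langle\beta_j,\beta^\vee\rangle h_j\leq h(\beta)-h_j\leq0.\]
Thus $D_j\subset S$. Every $\alpha\in S$ satisfies $\langle\alpha,\beta_j^\vee\rangle\geq1$, and $\beta_j\in S$. Pairing the identity $\Sigma_S=\rho-\sigma\rho=h_j\beta_j$ with $\beta_j^\vee$ yields $|S|+1\leq2h_j$. This proves \eqref{two}.
\end{proof}

\begin{lemma}\label{bessel}
If $\beta_1,\dots,\beta_r$ are pairwise orthogonal roots, then $\sum_j\langle\alpha,\beta_j^\vee\rangle\leq\kappa$ for every root $\alpha$.
\end{lemma}

\begin{proof}
The integers $\langle\alpha,\beta_j^\vee\rangle$ and $\langle\beta_j,\alpha^\vee\rangle$ have the same sign, and vanish together. So Bessel's inequality gives
\[\sum_j\langle\alpha,\beta_j^\vee\rangle\leq\sum_j\langle\alpha,\beta_j^\vee\rangle\langle\beta_j,\alpha^\vee\rangle=4\sum_j\frac{(\alpha,\beta_j)^2}{(\alpha,\alpha)(\beta_j,\beta_j)}\leq4.\]
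In type $A$, orthogonal roots have disjoint supports in the standard coordinates. Hence $\sum_j\beta_j^\vee$ has coordinates in $\{0,\pm1\}$, and its pairing with a root is at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineq}]
Write $\lambda+\rho-\Sigma_I=w\nu$ with $\nu-\rho$ dominant, and let $N=\Phi^+\setminus w\Phi^+$. Then $|N|=\ind(\lambda-\Sigma_I)$. We may assume that $N\neq\emptyset$, since otherwise there is nothing to prove.

For $\beta\in N$, both $\beta$ and $-w^{-1}\beta$ are positive. Therefore
\[\langle\Sigma_I,\beta^\vee\rangle=\langle\lambda+\rho,\beta^\vee\rangle+\langle\nu,-w^{-1}\beta^\vee\rangle\geq(c+1)h(\beta)+h'(\beta).\]
With $m=\min\{h(\beta),h'(\beta)\}$, the right-hand side is at least
\[(c+1)h(\beta)+m=\frac{c+2}{2}\big(h(\beta)+m\big)+\frac c2\big(h(\beta)-m\big)\geq\frac{c+2}{2}\big(h(\beta)+m\big).\]
Sum this over the roots $\beta_1,\dots,\beta_r$ of Lemma~\ref{cascade} and apply Lemma~\ref{bessel} to each $\alpha\in I$. We obtain
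\[\kappa\,|I|\ \geq\ \sum_{j=1}^r\langle\Sigma_I,\beta_j^\vee\rangle\ \geq\ \frac{c+2}{2}\,\big(|N|+r\big).\]
Since $r\geq1$, the theorem follows.
\end{proof}

\subsection{The Borel--Weil theorem.}
The passage from weights to cohomology is the usual one, through Bott's theorem; compare \cite{AFZ1,GS}. Bott's theorem \cite{Bott} says that $H^q(G/B,L_\mu)=0$ unless $\mu$ is non-singular and $q=\ind(\mu)$.

\begin{proof}[Proof of Theorem~\ref{BW}]
By Proposition~\ref{facts}, $X$ is the zero scheme of a section of $\calE$ and has the expected codimension. So its ideal sheaf $\calI$ has the Koszul resolution
\[\cdots\longrightarrow\Lambda^2\calE^*\longrightarrow\calE^*\longrightarrow\calI\longrightarrow0.\]
The bundle $\Lambda^k\calE^*\otimes L_\lambda$ has a filtration whose quotients are the $L_{\lambda-\Sigma_I}$ with $I\subset\Phi^+\setminus\Theta$ and $|I|=k$.

Apply Theorem~\ref{ineq} with $c=6$, or with $c=2$ in type $A$, so that $2\kappa/(c+2)\leq1$. For $k\geq1$, each weight $\lambda-\Sigma_I$ is singular or has index less than $k$. By Bott's theorem,
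\[H^q(G/B,\Lambda^k\calE^*\otimes L_\lambda)=0\qquad\text{for all }q\geq k\geq1.\]
Splitting the resolution into short exact sequences, we get $H^q(G/B,\calI\otimes L_\lambda)=0$ for all $q\geq1$. Hence $H^q(G/B,L_\lambda)\to H^q(X,L_\lambda)$ is surjective for all $q\geq0$. Its source is zero for $q>0$, because $\lambda$ is dominant.
\end{proof}

\begin{remark}
Under the hypotheses of Theorem~\ref{BW}, the same resolution and Weyl's dimension formula give
\[\dim H^0(X,L_\lambda)=\sum_{I\subset\Phi^+\setminus\Theta}(-1)^{|I|}\prod_{\beta\in\Phi^+}\frac{\langle\lambda+\rho-\Sigma_I,\beta^\vee\rangle}{\langle\rho,\beta^\vee\rangle}.\]
\end{remark}

\section{Explicit examples in type $A$}\label{last}

The inequality in Theorem~\ref{typeA} is the case $c=1$, $\kappa=2$ of Theorem~\ref{ineq}. In this section we show that it is sharp. The idea is to reverse many short blocks of coordinates at once, so that almost every root of $I$ helps to reverse two blocks.

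\subsection{The roots.}
Fix integers $r,m\geq1$. We index the coordinates by the pairs $(t,j)$ with
\[2-3r\leq t\leq m+3r-1,\qquad -r\leq j\leq r,\]
in lexicographic order. The group is thus $\SL_n$ with $n=(m+6r-2)(2r+1)$. The coordinates with a given $t$ form a \emph{block}, which we call \emph{active} if $1\leq t\leq m$. Denote the standard basis vectors by $e_{t,j}$, and put
\[I:=\{\,e_{t,-j}-e_{t+u,j}\ :\ 1\leq j\leq r,\quad 0\leq u<3j,\quad 1-u\leq t\leq m\,\}.\]
These roots are distinct and positive. None is simple, because $(t,0)$ lies strictly between $(t,-j)$ and $(t+u,j)$. Their number is
\begin{equation}\label{count}
|I|=\sum_{j=1}^r\sum_{u=0}^{3j-1}(m+u)=\frac{3r(r+1)}{2}\,m+\sum_{j=1}^r\binom{3j}{2}.
\end{equation}
In an active block, the $(t,j)$-coordinate of $\Sigma_I$ equals $-3j$. Every coordinate of $\Sigma_I$ has absolute value at most $3r$.

\subsection{The weight.}
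Choose a large integer $K$ and define $\lambda$ by
\[(\lambda+\rho)_{t,j}:=\begin{cases}-Kt-2j&\text{if the block $t$ is active,}\\ -Kt-(6r+2)j&\text{otherwise.}\end{cases}\]
Consecutive coordinates of $\lambda+\rho$ decrease by at least $2$, so $\lambda$ is regular dominant.

\begin{lemma}\label{indexA}
The weight $\lambda-\Sigma_I$ is non-singular of index $mr(2r+1)$.
\end{lemma}

\begin{proof}
Let $\gamma=\lambda+\rho-\Sigma_I$. As $K$ is large, each coordinate of $\gamma$ is greater than all coordinates in later blocks. In a block that is not active, consecutive coordinates decrease by at least $(6r+2)-6r>0$. In an active block we have $\gamma_{t,j}=-Kt+j$, which is strictly increasing in $j$.

So the coordinates of $\gamma$ are distinct, and the inverted pairs are exactly those lying in a common active block. There are $m\binom{2r+1}{2}=mr(2r+1)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typeA}]
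Only the examples remain. By \eqref{count} and Lemma~\ref{indexA},
\[\lim_{m\to\infty}\frac{\ind(\lambda-\Sigma_I)}{|I|}=\frac{2(2r+1)}{3(r+1)},\]
and this tends to $4/3$ as $r\to\infty$. For $r=2$ we have $n=5(m+10)$ and $|I|=9m+18$, and the index is $10m$. Taking $m=19$ gives $n=145$, $|I|=189$ and index $190$.
\end{proof}

\end{document}
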